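\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\bff}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\pH}{{}^p\!H}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Ev}{Ev}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}

\theoremstyle{plain}
\newtheorem{seclem}{Lemma}[section]
\newtheorem{intTheorem}{Theorem}
\newtheorem{Theorem}[seclem]{Theorem}
\newtheorem{prop}[seclem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[seclem]{Definition}
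\theoremstyle{remark}
\newtheorem{Rem}[seclem]{Remark}

\title{On Degenerate Whittaker Models of Finite Reductive Groups and Arthur Packets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected reductive group over a finite field $\bff_q$ of large characteristic, and let $e$ be a nilpotent element of its Lie algebra. Every representation of $G(\bff_q)$ has a twisted Jacquet module attached to $e$, on which the reductive centralizer of $e$ acts. We give a formula for the character of this action. A unipotent element $u$ of the centralizer determines, together with $e$, an Arthur parameter $\SL_2\times\SL_2\to G$. For a Deligne--Lusztig representation, the trace of $u$ is a weighted sum of graded Weyl group characters over the microlocal Arthur packet of this parameter, and interchanging the two copies of $\SL_2$ inverts $q$. We also prove a sharp bound for the character values, valid for all irreducible representations. Prasad and Gorodetsky--Hazan treated cuspidal representations of $\GL_{kn}$ and one nilpotent orbit.
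\end{abstract}

\section{Introduction}\label{sec:intro}
Throughout, $\bff=\bff_q$ has characteristic $p$ and $\psi_0\neq 1$ is an additive character of $\bff$. Let $G$ be a connected reductive group over $\bff$, with Frobenius map $F$, Lie algebra $\g$, absolute rank $r$ and Weyl group $W$. We assume that $p$ is large in terms of the root datum of $G$ (see \S\ref{sec:conv}), and fix a non-degenerate invariant symmetric form $\langle\ ,\ \rangle$ on $\g$, defined over $\bff$. The letter $C$ stands for positive constants that depend only on the root datum. We write $\g^{a,b}$ for the common centralizer of $a$ and $b$ in $\g$.

Our starting point is the following theorem, which is due to Prasad for $k=2$. Let $N\subset\GL_{kn}(\bff)$ be the unipotent radical of type $(n^k)$. Let $\psi$ be the character of $N$ obtained by applying $\psi_0$ to the sum of the traces of the blocks just above the diagonal. For a representation $\pi$, the diagonal copy of $\GL_n(\bff)$ acts on the $\psi$-eigenspace $\pi_{N,\psi}$.

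\begin{Theorem}[Prasad \cite{Pr}, Gorodetsky--Hazan \cite{GH}]\label{thm:GH}
Let $k\ge2$, let $\pi$ be the cuspidal representation attached to a regular character $\theta$ of $\bff_{q^{kn}}^*$, and let $\mathrm{St}$ be the Steinberg representation of $\GL_n(\bff)$. Then
\[
\pi_{N,\psi}\cong \mathrm{St}^{\otimes(k-2)}\otimes\mathrm{Ind}_{\bff_{q^n}^*}^{\GL_n(\bff)}\theta .
\]
\end{Theorem}

The theorem is recorded in this form in \cite{BKK}. It is proved by calculating the character of $\pi_{N,\psi}$, which turns out to vanish at all non-semisimple elements. More recently, Balasubramanian, Kaipa and Khurana \cite{BKK} treated cuspidal representations of $\GL_n$ for all maximal parabolic subgroups, and Harshitha and Venketasubramanian \cite{HV} treated induced representations of $\GL_{2n}$.

The modules of Theorem \ref{thm:GH} belong to a family that exists for every $G$. Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple in $\g^F$, let $M\subset G$ be its centralizer, and let $\g_i$ be the eigenspaces of $\ad h$. Put $U=\exp\g_{\le-1}$ and $N=\exp \g_{\le-2}$, and define a character of $N^F$ by $\psi(\exp x)=\psi_0\langle e,x\rangle$. The form $\langle e,[x,y]\rangle$ on $\g_{-1}$ is symplectic, so $M^F\ltimes U^F$ has a Heisenberg--Weil representation $\omega$ on which $N^F$ acts by $\psi$ \cite{Ge}.

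\begin{Def}
The generalized Whittaker model of a representation $\pi$ of $G^F$ is the $M^F$-module $\pi_e=\Hom_{U^F}(\omega,\pi)$. For a class function $\chi$ on $G^F$ and $g\in M^F$ we put
\begin{equation}\label{eq:def}
\Theta_{\chi,e}(g)=\frac1{|U^F|}\sum_{v\in U^F}\chi(gv)\,\overline{\tr\omega(gv)} .
\end{equation}
\end{Def}

If $\chi$ is the character of $\pi$, then $\Theta_{\chi,e}$ is the character of $\pi_e$. When $\g_{-1}=0$ we have $\pi_e=\pi_{N,\psi}$. The dimension of $\pi_e$ is governed by the theory of generalized Gelfand--Graev characters of Kawanaka \cite{Kaw} and Lusztig \cite{Lu92}. Brunat, Dudas and Taylor \cite{BDT} studied the action on $\pi_e$ of certain finite groups of semisimple elements. Our aim is to describe the whole character, for every $G$ and every $e$.

The essential case is that of a unipotent element $u=\exp e'\in M^F$. Let $T_w$, $w\in W$, represent the $F$-stable maximal tori, and let $R_{T_w}\theta$ be a Deligne--Lusztig character. The number
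\[
Q_w(e,e')=\Theta_{R_{T_w}\theta,\,e}(\exp e')
\]
does not depend on $\theta$. Complete $e'$ to a triple $(e',h',f')$ in $(\Lie M)^F$. The two triples define a homomorphism $\phi:\SL_2\times\SL_2\to G$. Its complex counterpart is an Arthur parameter for the split group over a non-Archimedean local field whose dual group is $G$. The triple $(e,h,f)$ plays the role of Arthur's $\SL_2$.

We recall how Vogan \cite{Vo} attaches a packet to $\phi$. Let $V\subset\g$ be the $2$-eigenspace of $\ad(h'-h)$, and let $L\subset G$ be the centralizer of $h'-h$. For a simple $L$-equivariant perverse sheaf $P$ on $V$, let $m_\phi(P)$ be the multiplicity of the conormal bundle of the orbit $Le'$ in the characteristic cycle of $P$. The packet consists of the $P$ with $m_\phi(P)\neq0$. Each $P$ also determines a module $E_P$, simple or zero, over the graded affine Hecke algebra, and hence a representation of $W$ (see \S\ref{sec:hecke}). We need the Iwahori-spherical part of the packet,
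\[
\Pi_\phi=\{P:\ m_\phi(P)\neq0,\ E_P\ne0\}.
\]
Let $\Pi_\phi^F$ be the set of its $F$-stable members, and let $\varepsilon_G$ be $-1$ to the power of the $\bff$-rank of $G$.

\begin{intTheorem}\label{thm:main}
Let $D=\dim\g^{e,e'}-r$. For $P\in\Pi_\phi$ the $W$-module $E_P$ has a grading $E_P=\bigoplus_{n=0}^DE_P^n$, independent of $q$ and in degrees of a single parity, with the following properties. Put
\[
R_w(t)=\sum_{P\in\Pi_\phi^F}c_P\sum_{n=0}^D\tr(w\sigma_P,E_P^n)\,t^n .
\]
Here $c_P$ is the exponential sum \eqref{eq:cP}, and $\sigma_P$ is a normalized Frobenius operator, which may be omitted when $G$ is split.
\begin{itemize}
\item[(I)] $Q_w(e,e')=R_w(q^{1/2})$.
\item[(II)] $Q_w(e',-e)=\varepsilon_G\varepsilon_{T_w}\gamma^{-1}q^{D/2}R_w(q^{-1/2})$, where $\gamma$ is the fourth root of unity \eqref{eq:gamma}.
\item[(III)] $c_P$ is a sum of $m_\phi(P)$ numbers of absolute value $1$. If $m_\phi(P)=1$, it is a root of unity.
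\end{itemize}
\end{intTheorem}

For $e=0$, part (I) is the expression of Green functions by Springer representations. For $e'=0$, part (II) is the formula of Kawanaka and Lusztig for the dimension of $(R_{T_w}\theta)_e$. For $G=\GL_{kn}$, part (I) explains the vanishing behind Theorem \ref{thm:GH}: a Young diagram that contains a $2\times2$ square is not a hook (Remark \ref{rem:GL}).

Ciubotaru and Okada \cite{CO} give an algorithm for the numbers $m_\phi(P)$ and tabulate the packets of the exceptional groups. When $m_\phi(P)>1$ we do not prove that $c_P$ is a sum of roots of unity. So the coefficients of $R_w$ are always bounded independently of $q$, but we obtain their periodicity under field extension only for packets without multiplicities.

\subsection{Structure of paper}
In \S\ref{sec:jordan} we reduce to unipotent elements. This step is elementary, and is close to the character formula for Kawanaka characters in \cite{BDT}.

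\begin{intTheorem}\label{thm:jordan}
Let $g=su\in M^F$, with $s$ semisimple, $u=\exp e'$ unipotent and $su=us$. Let $H=Z_G(s)^\circ$, and put $\chi_s(v)=\chi(sv)$ for $v\in H^F$. Then
\[
\Theta_{\chi,e}(g)=\epsilon(s)\,\Theta^H_{\chi_s,e}(u),
\]
where $\epsilon(s)$ is the sign \eqref{eq:eps}, and the superscript indicates the ambient group. In particular, indexing $Q$ by tori,
\[
\Theta_{R_T\theta,e}(g)=\frac{\epsilon(s)}{|H^F|}\sum_{x\in G^F,\ x^{-1}sx\in T}\theta(x^{-1}sx)\,Q^H_{xTx^{-1}}(e,e').
\]
\end{intTheorem}

In \S\ref{sec:unip} we treat unipotent elements, for arbitrary class functions. For an invariant function $\xi$ on $\g^F$, put $\Theta(\xi;e,e')=\Theta_{\chi,e}(\exp e')$, where $\chi(\exp x)=\xi(x)$ for nilpotent $x$. Let
\[
\hat\xi(y)=q^{-\dim\g/2}\sum_{x\in\g^F}\xi(x)\psi_0\langle x,y\rangle .
\]
Call a perverse sheaf $K$ on $\g$ \emph{homogeneous} if it is defined over $\bff$, pure of weight $0$, and equivariant for $G$ and for the dilations $x\mapsto t^2x$. Let $\xi_K$ be $q^{\dim\g/2}$ times its trace function. The $\xi_K$ span the invariant functions on the nilpotent set.

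In \S\ref{sec:hyp} we attach to $K$ perverse sheaves $K_n$ on $V$ by hyperbolic localization. In \S\ref{sec:ev} we construct an exact functor $\Ev$ to vector spaces, which preserves weight $0$ and satisfies $\dim\Ev(P)=m_\phi(P)$.

\begin{intTheorem}\label{thm:unip}
Let $K$ be homogeneous and $d=\dim\g^{e,e'}$. Put
\[
R_K(t)=\sum_n(-1)^{d-n}\tr(F,\Ev(K_n))\,t^n .
\]
\begin{itemize}
\item[(I)] $\Theta(\xi_K;e,e')=\gamma R_K(q^{1/2})$.
\item[(II)] $\Theta(\hat\xi_K;e',-e)=q^{d/2}R_K(q^{-1/2})$.
\item[(III)] $\Ev(K_n)=0$ unless $0\le n\le d$.
\end{itemize}
\end{intTheorem}

In \S\ref{sec:bound} we derive an approximate second orthogonality relation. For $e=0$ the sum below is the order of the centralizer of $g$.

\begin{intTheorem}\label{thm:bound}
For every $g\in M^F$,
\[
C^{-1}q^{\dim\g^{e,g}}\le\sum_{\chi\in\mathrm{Irr}(G^F)}|\Theta_{\chi,e}(g)|^2\le Cq^{\dim\g^{e,g}} .
\]
For Deligne--Lusztig characters, $|\Theta_{R_T\theta,e}(g)|\le Cq^{(\dim\g^{e,g}-r)/2}$.
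\end{intTheorem}

Theorem \ref{thm:main} is proved in \S\ref{sec:main}.

Several ideas in the proofs come from elsewhere. The use of the Fourier transform and of Slodowy slices is Lusztig's \cite{Lu92}. Exchanging roots along a family of gradings is the method of Gomez, Gourevitch and Sahi \cite{GGS}; we apply it to the bigrading of a nilpotent pair \cite{Gi}. The functor $\Ev$ is an exponential sum version of the vanishing cycles functor of \cite{CFMMX}. Achar \cite{Ac} applied hyperbolic localization to Green functions. The shape of Theorem \ref{thm:main}(II) was suggested by the transposition duality of generalized Kostka polynomials \cite{KS}.

\section{Preliminaries}
\subsection{Conventions}\label{sec:conv}
We take $p$ so large that the following standard facts hold for $G$ and for the connected centralizers of its semisimple elements.
\begin{itemize}
\item The exponential is an equivariant bijection from nilpotent to unipotent elements. It satisfies $\Ad\exp=\exp\ad$, and the Campbell--Hausdorff formula holds on nilradicals of parabolic subalgebras.
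\item The Jacobson--Morozov theorem holds over $\bff$, in $\g$ and in the centralizer of a triple.
\item Over $\overline\bff$, the finitely many classes of pairs of commuting triples come by reduction from characteristic $0$. So do the decomposition of $\g$ under such a pair, and the orbits and equivariant local systems on $V$ and on the nilpotent cone.
\item The stalks, multiplicities and Euler characteristics attached below to these finitely many objects are the same as over $\mathbb C$ \cite[\S6.1]{BBD}. In particular they are bounded by $C$.
\end{itemize}
The number $m_\phi(P)$ and the module $E_P$ are those of the complex counterpart of $P$.

Fix an isomorphism $\overline{\mathbb Q}_\ell\cong\mathbb C$; it defines weights and half Tate twists. The trace function of a complex $A$ is $t_A$, and $\DD$ is Verdier duality. For a regular function $\eta$, let $\cL(\eta)$ be the Artin--Schreier sheaf with trace function $\overline{\psi_0}\circ\eta$. Put $\cL=\cL(\langle e,\cdot\rangle)$.

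If $H_n$ are finitely many Frobenius modules of weight $0$, then
\begin{equation}\label{eq:growth}
\sum_n(-1)^nq^{mn/2}\tr(F^m,H_n)=O(q^{mb/2})\ \ (m\to\infty)\quad\Longrightarrow\quad H_n=0\text{ for }n>b ,
\end{equation}
because $\limsup_m|\tr(F^m,H_n)|=\dim H_n$.

\subsection{Green functions}
Let $\cB$ be the variety of Borel subgroups. Let $\cS$ be the direct image of the constant sheaf under $\{(x,B):x\in\Lie B\}\to\g$. Its stalk at $x$ is the cohomology of the Springer fibre $\cB_x$, and $\cS[\dim\g](\dim\g/2)$ is homogeneous. The group $W$ acts on $\cS$, and we normalize the action to be trivial on $H^0(\cB)$. Let $k_w$ be the trace function of $\cS$ with Frobenius composed with $w$.

\begin{Theorem}[Springer, Kazhdan; see \cite{Kaz,Le}]\label{thm:green}
With a suitable labelling of the tori $T_w$, we have $k_w(x)=R_{T_w}\theta(\exp x)$ for nilpotent $x$. The function $\hat k_w$ equals $\varepsilon_G\varepsilon_{T_w}q^{r/2}k_w$ on the nilpotent set and vanishes elsewhere.
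\end{Theorem}

\subsection{Commuting triples and slices}
Let $\lambda,\lambda'$ be the cocharacters attached to $h,h'$, and let $\mu=\lambda'\lambda^{-1}$. Let $\g_{i,j}$ be the joint weight spaces of $\lambda,\lambda'$, of dimension $g_{i,j}$. Thus $e\in\g_{2,0}$ and $e'\in\g_{0,2}$. For $R\subset\mathbb Z^2$ put $\g_R=\bigoplus_{(i,j)\in R}\g_{i,j}$. The decompositions
\begin{equation}\label{eq:split}
\g=[e',\g]\oplus\g^{f'}=[f',\g]\oplus\g^{e'}
\end{equation}
are bigraded and stable under $\ad e$. Write
\[
\g=\g^-\oplus V\oplus\g^+
\]
according as $j-i$ is less than, equal to, or greater than $2$. These are the repelling, fixed and attracting subspaces of the action $t*x=t^{-2}\Ad(\mu(t))x$. Let $n_-,n_0,n_+$ be the dimensions of their intersections with $[e',\g]$. Then $n_-+n_0+n_+=\dim Ge'$ is even. Put $\nu=n_--n_+$.

The map $\ad e\,\ad e':\g_{-1,-1}\to\g_{1,1}$ is bijective and self-adjoint. Hence
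\begin{equation}\label{eq:gamma}
\gamma=q^{-g_{1,1}/2}\sum_{z\in\g_{-1,-1}^F}\overline{\psi_0}\left(\tfrac12\langle z,[e,[e',z]]\rangle\right)
\end{equation}
is a fourth root of unity. It equals $1$ if $e$ or $e'$ is even.

Let $\Sigma=e'+\g^{f'}$ be the Slodowy slice and $S=\Sigma\cap V$. The codimension of $S$ in $V$ is $n_0$. The action $t^2\Ad\lambda'(t)^{-1}$ contracts $\Sigma$ to $e'$, and $G\times\Sigma\to\g$ is smooth. With $N'=\exp\g_{\{j\le-2\}}$, the action maps
\begin{equation}\label{eq:GG}
N'\times\Sigma\to e'+\g_{\{j\le0\}},\qquad (N'\cap L)\times S\to e'+(V\cap\g_{\{j\le0\}})
\end{equation}
are isomorphisms (cf.\ \cite[Lem.~2.1]{GG}). Indeed, the first is an equivariant map of positively graded affine spaces with invertible differential at the origin, and the second is its restriction to the $*$-fixed points. The function $\langle e,\cdot\rangle$ is $N'$-invariant on $e'+\g_{\{j\le0\}}$, because it vanishes on $[e',\g]$ and on $\g_{\{j<0\}}$.

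\begin{seclem}\label{lem:smooth}
The map $L\times S\to V$ is smooth. So is the map
\[
L\times(S\setminus\{e'\})\to V\times\mathbb A^1,\qquad(l,x)\mapsto(\Ad(l)x,\langle e,x\rangle).
\]
\end{seclem}
\begin{proof}
It suffices to consider points $(1,x)$ with $x=e'+x^0\in S$. Identify $V^*$ with $\g_{\{j-i=-2\}}$. A covector $(y,-c)$ annihilates the image of the differential exactly when $[x,y]=0$ and $y^0:=y-ce$ lies in $(\g^{f'})^\perp=[f',\g]$. In that case
\[
[e',y^0]+c[x^0,e]+[x^0,y^0]=0 .
\]
Suppose that $y^0\ne0$, and let $b$ be its highest $j$-degree. All $j$-degrees of $x^0$ are at most $0$, so the last term has no component of degree $b+2$. By \eqref{eq:split} the first term has a nonzero component of that degree, lying in $[e',\g]$. The second term lies in $\g^{f'}$. This contradicts \eqref{eq:split}, so $y^0=0$.

Taking $c=0$ gives the first assertion. If $x^0\ne0$, then $[x^0,e]\neq0$, since all $i$-degrees of $x^0$ are at most $-2$. Hence $c=0$, which gives the second assertion.
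\end{proof}

\subsection{Modules over the graded Hecke algebra}\label{sec:hecke}
For $x\in V$ let $A(x)$ be the component group of $Z_L(x)$. The graded affine Hecke algebra contains $\mathbb C[W]$. Its simple modules with the central character given by $h'-h$ are indexed by some of the simple $L$-equivariant perverse sheaves $P$ on $V$. We call them $E_P$, and put $E_P=0$ for the remaining $P$.

We use only one property of these modules. With a suitable normalization of the indexing, the multiplicity formula for standard modules (\cite[\S10]{Lu95}, cf.\ \cite[Thm.~8.6.23]{CG}) gives isomorphisms of ungraded $W\times A(x)$-modules
\begin{equation}\label{eq:KL}
H^*(\cB_x)\cong\bigoplus_PE_P\otimes\mathcal H^*(P)_x\qquad(x\in V).
\end{equation}
By descending induction on the orbits, \eqref{eq:KL} determines the $W$-modules $E_P$.

We also recall that $H^*(\cB_x)$ and $H^*(\cB_x^\mu)$ vanish in odd degrees and are spanned by classes of algebraic cycles \cite[Thm.~3.9]{DLP}.

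\subsection{Hyperbolic localization}\label{sec:hyp}
Let $\Res^\pm K$ be the direct image with compact support of $K|_{V\oplus\g^\pm}$ under the projection to $V$. Suppose that $K$ is homogeneous. Then $\Res^\pm K$ is $L$-equivariant. Braden's theorems \cite[Thms.~1 and 8]{Br}, applied to the action $*$, say that $\Res^\pm K$ is pure of weight $0$ and that $\Res^-K\cong\DD\Res^+\DD K$. So the perverse sheaves
\[
A_i^\pm(K)=\pH^{\pm i}(\Res^\pm K)(\pm i/2)
\]
are pure of weight $0$, and hence geometrically semisimple. With $d=\dim\g^{e,e'}$, we define
\begin{equation}\label{eq:Kn}
K_n=A^+_{n-d-\nu}(K).
\end{equation}

\begin{seclem}\label{lem:braden}
$A_i^+(K)$ and $A_i^-(K)$ have the same class in the Grothendieck group of sheaves over $\bff$. Consequently
\[
t_{\Res^\pm K}=\sum_i(-1)^iq^{\pm i/2}\,t_{A_i^+(K)} .
\]
\end{seclem}
\begin{proof}
If $A$ is perverse and pure of weight $0$, then $t_{\DD A}=\overline{t_A}$ by a result of Gabber \cite[Lem.~1.8.1]{Katz}. Over every $\bff_{q^m}$ we therefore have
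\[
t_{\Res^+\DD K}=\overline{t_{\Res^+K}}=\sum_i(-1)^iq^{mi/2}\,t_{\DD A_i^+(K)} .
\]
These trace functions determine the class of a complex \cite[Thm.~1.1.2]{La}. Separating the weights gives $[A_i^+(\DD K)]=[\DD A_i^+(K)]$. Finally, $A_i^-(K)\cong\DD A_i^+(\DD K)$ by Braden's isomorphism.
\end{proof}

\subsection{An exponential sum}\label{sec:ev}
Let $P$ be an $L$-equivariant perverse sheaf on $V$. By Lemma \ref{lem:smooth}, $P_S=P|_S[-n_0](-n_0/2)$ is perverse, and it is pure of weight $0$ if $P$ is. Define $\Ev(P)=R\Gamma_c(S,P_S\otimes\cL)$. If $P$ is defined over $\bff$, then
\begin{equation}\label{eq:evtrace}
\tr(F,\Ev(P))=(-q^{1/2})^{n_0}\sum_{x\in S^F}t_P(x)\,\overline{\psi_0}\langle e,x\rangle .
\end{equation}

\begin{prop}\label{prop:ev}
$\Ev(P)$ is concentrated in degree $0$ and has dimension $m_\phi(P)$. It is pure of weight $0$ if $P$ is.
\end{prop}
\begin{proof}
Regard $S$ as a vector space with origin $e'$, and let $\varphi=\langle e,\cdot\rangle|_S$. The cocharacter $\lambda^{-1}$ of $L$ acts on $S$ with positive weights. The sheaf $P_S$ is equivariant for this action, and $\varphi$ has weight $2$. Compactify $S$ by the weighted projective stack
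\[
\overline S=\big[\big((S\times\mathbb A^1)\setminus\{(e',0)\}\big)/\mathbb G_m\big],
\]
where the coordinate $z$ on $\mathbb A^1$ has weight $1$.

We claim that the $!$-extension and the $*$-extension of $P_S\otimes\cL$ to $\overline S$ agree; compare the analogous statement for the Fourier kernel in \cite{KL}. We may check this on $L\times(S\setminus\{e'\})\times\mathbb A^1$, which is smooth over $\overline S$ and covers the boundary. By Lemma \ref{lem:smooth}, the map $(l,x,z)\mapsto(\Ad(l)x,\varphi(x),z)$ from this variety to $V\times\mathbb A^1_s\times\mathbb A^1_z$ is smooth. Up to shift and twist, our sheaf is the pullback of
\[
\mathcal F=P\boxtimes\cL(s/z^2),
\]
defined where $z\neq0$. Let $a\in\mathbb G_a$ act by $s\mapsto s+az^2$. The pullback of $\mathcal F$ under the action map is $\cL(a)\boxtimes\mathcal F$. By smooth base change, the same holds for the $*$-extension of $\mathcal F$. The action is trivial on the divisor $z=0$ and $\cL(a)$ is not constant, so the extension vanishes on that divisor. This proves the claim.

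Since $\overline S$ is proper, $R\Gamma_c(S,P_S\otimes\cL)=R\Gamma(S,P_S\otimes\cL)$. By Artin's vanishing theorem the left side lives in degrees $\ge0$ and the right side in degrees $\le0$. If $P$ is pure of weight $0$, then by Deligne's theorem the left side has weights $\le0$ and the right side has weights $\ge0$.

It remains to find the dimension. On $\mathbb G_m$, the cohomology sheaves of $\varphi_!P_S$ become constant after pullback by $t\mapsto t^2$. The Grothendieck--Ogg--Shafarevich formula gives
\[
\dim\Ev(P)=\chi_c(\varphi^{-1}(0),P_S)-\chi_c(\varphi^{-1}(1),P_S).
\]
We may evaluate the right side over $\mathbb C$. By homogeneity, its two terms are the Euler characteristics of the stalk and of the nearby cycles of $P_S$ at $e'$. So it is the Euler characteristic of the perverse vanishing cycles of $P_S$ for $\varphi$ at $e'$. Now $S$ is a normal slice to $Le'$, and the conormal vector $(e',e)$ does not lie in the closure of the conormal bundle of any other orbit \cite[Props.~6.5.1 and 6.6.1]{CFMMX}. Hence these vanishing cycles form the normal Morse group of $P$ along $Le'$, whose dimension is $m_\phi(P)$.
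\end{proof}

\section{Reduction to Unipotent Elements}\label{sec:jordan}
This section contains the proof of Theorem \ref{thm:jordan}. The triple $(e,h,f)$ lies in $\Lie H$, and the group that plays the role of $U$ for $H$ is $U_s=Z_U(s)$.

By the Schur--Zassenhaus theorem in $\langle s\rangle U^F$, the semisimple part of any element of $gU^F$ is $U^F$-conjugate to $s$. There are $|U^F|/|U_s^F|$ such conjugates, and the elements of $gU^F$ with semisimple part $s$ form the coset $gU_s^F$. So \eqref{eq:def} becomes
\begin{equation}\label{eq:descent}
\Theta_{\chi,e}(g)=\frac1{|U_s^F|}\sum_{v\in U_s^F}\chi_s(uv)\,\overline{\tr\omega(suv)} .
\end{equation}

The space $\g_{-1}$ is the orthogonal sum of $\g_{-1}^s$ and $Y=(s-1)\g_{-1}$. Accordingly $\omega=\omega_H\otimes\omega_Y$, where $s$ acts trivially on the first factor and $U_s^F$ acts trivially on the second. The element $su$ has no nonzero fixed vector in $Y$. By the character formula for the Weil representation \cite{GuH}, its trace on $\omega_Y$ is
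\begin{equation}\label{eq:eps}
\epsilon(s)=\varsigma\left((-1)^{\dim Y/2}\det(s-1\mid Y)\right),
\end{equation}
where $\varsigma$ is the quadratic character of $\bff^*$. Thus $\tr\omega(suv)=\epsilon(s)\tr\omega_H(uv)$, and \eqref{eq:descent} is the first formula of the theorem. The second follows from the character formula for $R_T\theta$ \cite[Thm.~4.2]{DL}. \qed

\section{Calculation of the Character at a Unipotent Element}\label{sec:unip}
We now turn to Theorem \ref{thm:unip}. We write both character values as sums over affine spaces $e'+\g_R$, where $R$ is essentially a half-plane, and then rotate the half-plane.

\subsection{Two sums on the Lie algebra}
Let
\[
R_1=\{i\le-2\}\cup\{i=-1,\ j\ge1\},\qquad R_2=\{j\le0\}\cup\{j=1,\ i\ge0\},\qquad \n=\g_{R_1}.
\]

\begin{seclem}\label{lem:sums}
For every invariant function $\xi$ on $\g^F$,
\begin{align}
\Theta(\xi;e,e')&=q^{-\dim\n-g_{1,0}/2}\sum_{x\in e'+\g_{R_1}^F}\xi(x)\,\overline{\psi_0}\langle e,x\rangle,\label{eq:sum1}\\
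\Theta(\hat\xi;e',-e)&=q^{-(\dim\g+g_{0,1})/2}\sum_{x\in e'+\g_{R_2}^F}\xi(x)\,\overline{\psi_0}\langle e,x\rangle.\label{eq:sum2}
\end{align}
\end{seclem}
\begin{proof}
Let $u=\exp e'$. The subspace $I=\n\cap\g_{-1}$ is isotropic and $u$-stable, and $u$ acts trivially on $I^\perp/I\cong\g_{-1,0}$. The formula that defines $\psi$ also defines a character of $N_1=\exp\n^F$.

The stabilizer of $I$ acts on the eigenspace $\omega_{N_1,\psi}$ by the Weil representation of $I^\perp/I$, twisted by a quadratic character \cite[Thm.~2.4]{Ge}. So this space has dimension $q^{g_{1,0}/2}$, and $u$ acts trivially on it. For a representation $\pi$ with character $\chi$ we have $\pi_{N_1,\psi}=\pi_e\otimes\omega_{N_1,\psi}$. Hence
\[
q^{g_{1,0}/2}\,\Theta_{\chi,e}(u)=\frac1{|N_1|}\sum_{v\in N_1}\chi(uv)\overline{\psi(v)} .
\]
The form $\langle e,\cdot\rangle$ vanishes on $e'$ and on the derived algebra of $\bff e'+\n^F$. By the Campbell--Hausdorff formula, $v\mapsto x=\log(uv)$ is a bijection from $N_1$ to $e'+\n^F$ with $\psi(v)=\psi_0\langle e,x\rangle$. This gives \eqref{eq:sum1}.

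Apply \eqref{eq:sum1} to $\hat\xi$ and the triples $(e',h',f')$, $(-e,h,-f)$. The space $\n$ is replaced by $\n'=\g_{\{j\le-2\}}\oplus\g_{\{j=-1,\,i\ge1\}}$, whose orthogonal is $\g_{R_2}$. Inserting the definition of $\hat\xi$ and summing over $\n'^F$ gives \eqref{eq:sum2}.
\end{proof}

\subsection{Rotating a half-plane}
Fix a homogeneous sheaf $K$. For $R\subset\mathbb Z^2$ put $n_R=\dim(\g_R\cap[e',\g])$ and
\[
\cC(R)=R\Gamma_c(e'+\g_R,K\otimes\cL)[2n_R](n_R).
\]
Let $\tau(R)$ be the trace of Frobenius on $\cC(R)$. For real $\alpha,\beta$ consider the open half-plane
\[
\Omega_{\alpha,\beta}=\{(i,j):\alpha(i+1)+\beta(j-1)<0\}.
\]
Its boundary passes through $(-1,1)$, the midpoint of the bidegrees of $e'$ and $f$.

\begin{seclem}\label{lem:exchange}
Assume that $\alpha+\beta>0$ and $\alpha\beta\le0$. Let $\Omega=\Omega_{\alpha,\beta}$, and let $\rho$ be either of the two open rays of its boundary that start at $(-1,1)$. Then
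\[
\cC(\Omega\cup\rho)\cong\cC(\Omega),\qquad\tau(\Omega\cup\rho\cup\{(-1,1)\})=\gamma q^{-g_{1,1}/2}\,\tau(\Omega).
\]
\end{seclem}
\begin{proof}
Give $\g_{i,j}$ the degree $\alpha i+\beta j$, and put $c=\beta-\alpha$ and $\delta=\alpha+\beta$. Then $\g_\Omega$ is the part of degree less than $c$. The element $e'$ has degree $c+\delta$, and $\langle e,\cdot\rangle$ vanishes outside degree $c-\delta$.

Let $\mathfrak a$ and $\mathfrak z$ be the parts of degree $c$ and $-\delta$. Put $X=e'+\mathfrak a+\g_\Omega$, and let $J$ be the direct image with compact support of $K\otimes\cL$ under the projection $X\to\mathfrak a$.

The automorphism $(z,x)\mapsto(z,\Ad(\exp z)x)$ of $\mathfrak z\times X$ covers the automorphism $(z,a)\mapsto(z,a+[z,e'])$ of $\mathfrak z\times\mathfrak a$. Comparing degrees, we see that it increases $\langle e,x\rangle$ by
\[
\eta(z,a)=\langle e,[z,a]\rangle+\tfrac12\langle e,[z,[z,e']]\rangle=\langle z,[a,e]\rangle+\tfrac12\langle z,[e,[e',z]]\rangle .
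\]
As $K$ is $G$-equivariant, we obtain an isomorphism of complexes on $\mathfrak z\times\mathfrak a$,
\begin{equation}\label{eq:J}
J(a+[z,e'])\cong J(a)\otimes\cL(\eta(z,a)).
\end{equation}

We first find the support of $J$. Suppose that the stalk $J_a$ is nonzero. Restricting \eqref{eq:J} to $z\in\mathfrak z\cap\g^{e'}$ shows that $[a,e]$ is orthogonal to this space. Since $[a,e]$ has degree $\delta$, it is orthogonal to all of $\g^{e'}$, so it lies in $[e',\g]$. By \eqref{eq:split}, the component $a_0$ of $a$ in $\g^{f'}$ commutes with $e$. All bidegrees of $a_0$ therefore satisfy $i\ge0\ge j$. No such point lies on the boundary of $\Omega$, because $\alpha\beta\le0$. Hence $a_0=0$, and $J$ is supported on $\mathfrak a\cap[e',\g]=[\mathfrak z,e']$.

Next restrict \eqref{eq:J} to $a=0$, with $z$ in a bigraded complement of $\mathfrak z\cap\g^{e'}$ in $\mathfrak z$. We find that on $[\mathfrak z,e']$,
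\[
J\cong J_0\otimes\cL(\kappa),\qquad\kappa([z,e'])=\tfrac12\langle z,[e,[e',z]]\rangle .
\]
The quadratic form $\kappa$ pairs two bidegrees only if they are symmetric about $(-1,1)$. So it vanishes on $\g_\rho\cap[e',\g]$, and integrating $J$ over $\g_\rho$ gives the first assertion. On $(\g_\rho\cap[e',\g])\oplus\g_{-1,1}$ the form $\kappa$ depends only on the last coordinate. Since $\ad e':\g_{-1,-1}\to\g_{-1,1}$ is bijective, the second assertion follows from \eqref{eq:gamma}.
\end{proof}

\begin{prop}\label{prop:rotate}
We have
\begin{align}
\cC(\{i\le-2\})&\cong R\Gamma_c(S,\Res^+K\otimes\cL)[2n_+](n_+),\label{eq:rot1}\\
R\Gamma_c(\Sigma,K\otimes\cL)\cong\cC(\{j\le0\})&\cong R\Gamma_c(S,\Res^-K\otimes\cL)[2n_-](n_-).\label{eq:rot2}
\end{align}
\end{prop}
\begin{proof}
Consider the two families $\Omega_{1,-t}$ and $\Omega_{-t,1}$, for $0\le t<1$. Only the finitely many bidegrees of $\g$ matter. On these, a small change of $t$ adds one of the two open boundary rays to the half-plane. By Lemma \ref{lem:exchange}, the isomorphism class of $\cC$ is constant in each family.

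For $t=0$ the half-planes are $\{i\le-2\}$ and $\{j\le0\}$. For $t$ close to $1$ the corresponding subspaces of $\g$ are
\[
\g^+\oplus(V\cap\g_{\{j\le0\}})\qquad\text{and}\qquad\g^-\oplus(V\cap\g_{\{j\le0\}}).
\]
Integrate first along $\g^\pm$, which produces $\Res^\pm K$. Then use the second isomorphism in \eqref{eq:GG}, and note that $\dim(N'\cap L)=\dim(V\cap\g_{\{j\le0\}}\cap[e',\g])$. This gives the right sides of \eqref{eq:rot1} and \eqref{eq:rot2}. In the same way, the first isomorphism in \eqref{eq:GG} gives the left side of \eqref{eq:rot2}.
\end{proof}

\subsection{The character formula}
Let $Z^\pm$ be the trace of Frobenius on $R\Gamma_c(S,\Res^\pm K\otimes\cL)$. Since $\nu+n_0$ is even, Lemma \ref{lem:braden}, \eqref{eq:Kn} and \eqref{eq:evtrace} give
\begin{equation}\label{eq:Z}
q^{n_0/2}Z^\pm=q^{\mp(d+\nu)/2}R_K(q^{\pm1/2}).
\end{equation}

The set $R_1$ is the union of $\Omega_{1,0}$ and a closed boundary ray. Also $\dim\n-n_{R_1}=\dim(\n\cap\g^{f'})$. Counting the weights of the first $\mathfrak{sl}_2$ on $\g^{f'}$ gives
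\[
\dim\g^{f'}=d+g_{1,0}+g_{1,1}+2\dim(\n\cap\g^{f'}).
\]
So by \eqref{eq:sum1}, Lemma \ref{lem:exchange} and \eqref{eq:rot1},
\[
\Theta(\xi_K;e,e')=\gamma\,q^{(\dim Ge'+d)/2}\,\tau(\{i\le-2\})=\gamma\,q^{(d+\nu+n_0)/2}Z^+ .
\]
With \eqref{eq:Z} this proves part (I) of Theorem \ref{thm:unip}.

The set $R_2$ is the union of $\Omega_{0,1}$ and an open boundary ray, and
\[
n_{R_2}=\dim\g_{\{j\le-2\}}+\dim\g_{\{j=1,\,i\ge0\}}=\tfrac12(\dim Ge'+g_{0,1}).
\]
So by \eqref{eq:sum2}, Lemma \ref{lem:exchange} and \eqref{eq:rot2},
\[
\Theta(\hat\xi_K;e',-e)=q^{\dim Ge'/2}\,\tau(\{j\le0\})=q^{(n_0-\nu)/2}Z^- .
\]
With \eqref{eq:Z} this proves part (II). \qed

\subsection{The range of degrees}
Take cohomology in \eqref{eq:rot2}. By Proposition \ref{prop:ev}, the cohomology of the right side in degree $k$ is, up to twist, $\Ev(\pH^{k+2n_-+n_0}\Res^-K)$. Lemma \ref{lem:braden} and the exactness of $\Ev$ now give
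\begin{equation}\label{eq:dimev}
\dim\Ev(K_n)=\dim H_c^{d-n}\big(\Sigma,K[-\dim Ge']\otimes\cL\big).
\end{equation}
The coefficients on the right form a perverse sheaf on an affine variety. By Artin's theorem, $\Ev(K_n)=0$ for $n>d$. In particular, part (I) shows that $\Theta(\xi_K;e,e')$, computed over $\bff_{q^m}$, is $O(q^{md/2})$.

The normalized Fourier--Deligne transform $\hat K$ is homogeneous, and $\xi_{\hat K}=\pm\hat\xi_K$ \cite{KL}. Apply the last bound to $\hat K$ and the pair $(e',-e)$. By part (II),
\[
\sum_n(-1)^{d-n}q^{m(d-n)/2}\tr(F^m,\Ev(K_n))=O(q^{md/2}).
\]
Now \eqref{eq:growth} shows that $\Ev(K_n)=0$ for $n<0$. This proves part (III). \qed

\section{Proof of Theorem \ref{thm:bound}}\label{sec:bound}
The sum in the theorem is the squared norm of the linear form $\chi\mapsto\Theta_{\chi,e}(g)$ on class functions. We use the notation of Theorem \ref{thm:jordan}, and apply Theorem \ref{thm:unip} to $H$. Put $\mathfrak h=\Lie H$ and $d=\dim\mathfrak h^{e,e'}=\dim\g^{e,g}$.

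Let $\iota$ run over the $F$-stable pairs formed by a nilpotent orbit in $\mathfrak h$ and an irreducible equivariant local system on it. Let $\xi_\iota$ be the function attached to the corresponding intersection complex, normalized to have weight $0$. These complexes are homogeneous. Their stalks along an orbit $O$ have weights at most $-\dim O$. Together with Theorem \ref{thm:unip}, this gives
\begin{equation}\label{eq:iota}
|\xi_\iota(x)|\le Cq^{(\dim H-\dim O)/2}\quad(x\in O^F),\qquad|\Theta^H(\xi_\iota;e,e')|\le Cq^{d/2}.
\end{equation}

\emph{Upper bound.} Let $\chi$ have norm $1$, and put $\xi(x)=\chi(s\exp x)$ for nilpotent $x\in\mathfrak h^F$. Then
\[
\sum_x|\xi(x)|^2\le|Z_G(s)^F|\le Cq^{\dim H}.
\]
Every $H^F$-orbit in $O^F$ has at least $C^{-1}q^{\dim O}$ elements. Hence $\xi$ also satisfies the first bound in \eqref{eq:iota}.

Write $\xi=\sum a_\iota\xi_\iota$. For the $\iota$ that belong to a given orbit $O$, the functions $q^{(\dim O-\dim H)/2}\xi_\iota|_{O^F}$ form an orthonormal basis of the functions on the $F$-conjugacy classes of the component group. Descending induction on $\dim O$ now gives $|a_\iota|\le C$. By \eqref{eq:iota} and Theorem \ref{thm:jordan}, $|\Theta_{\chi,e}(g)|\le Cq^{d/2}$.

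\emph{Lower bound.} Let $\xi$ be the sum of the $\xi_\iota$ attached to the constant local systems on the distinct $Z_G(s)^F$-conjugates of the orbit $He'$. Define a class function by $\chi(s\exp x)=\xi(x)$, and by $\chi=0$ on elements whose semisimple part is not conjugate to $s$. By \eqref{eq:iota} its norm is at most $C$.

The slice $\Sigma\subset\mathfrak h$ meets the closure of $He'$ only in $e'$. It does not meet the closures of the other conjugates, since they do not contain $e'$. By \eqref{eq:dimev}, the other conjugates contribute nothing, while for $He'$ the only nonzero space $\Ev(K_n)$ is the line $\Ev(K_d)$. Hence $|\Theta_{\chi,e}(g)|=q^{d/2}$.

\emph{Deligne--Lusztig characters.} By Theorem \ref{thm:green}, $\pm q^{r/2}$ times a Green function of $H$ is the function attached to a homogeneous sheaf, namely a Fourier transform of $\cS$. Theorem \ref{thm:unip} gives
\begin{equation}\label{eq:Qbound}
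|Q^H_T(e,e')|\le Cq^{(d-r)/2}.
\end{equation}
The sum in Theorem \ref{thm:jordan} has at most $C|H^F|$ terms, and the last assertion follows. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
Let $K=\cS[\dim\g](\dim\g/2)$. For a simple $L$-equivariant perverse sheaf $P$ on $V$, put
\[
E_P^n=\Hom(P,K_n).
\]
This is a $W$-module. If $P$ is $F$-stable, give it a Weil structure of weight $0$, and let $\sigma_P$ be the resulting Frobenius operator on $\bigoplus_nE_P^n$.

\begin{seclem}\label{lem:EP}
\begin{itemize}
\item[(I)] $\bigoplus_nE_P^n\cong E_P$ as $W$-modules, and all $n$ with $E_P^n\neq0$ have the same parity.
\item[(II)] If $G$ is split, $P$ is $F$-stable and $E_P\ne0$, then $\sigma_P$ has a single eigenvalue.
\end{itemize}
\end{seclem}
\begin{proof}
Let $\widetilde V=\{(x,B)\in V\times\cB^\mu:x\in\Lie B\}$. This variety is smooth, and proper over $V$. Let $\cI=\bigoplus_v\cI_v$ be the direct image on $V$ of its constant sheaf, where $v$ indexes the components of $\cB^\mu$.

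Partition the variety of pairs $(y,B)$ with $y\in(V\oplus\g^+)\cap\Lie B$ according to the component of $\cB^\mu$ that contains $\lim_{t\to0}\mu(t)B\mu(t)^{-1}$. Each piece is an affine space bundle over a component of $\widetilde V$, compatibly with the maps to $V$. Hence
\begin{equation}\label{eq:BB}
\Res^+\cS\text{ is an iterated extension of complexes }\cI_v[-2a_v](-a_v),\quad a_v\in\mathbb Z.
\end{equation}
The stalks of $\cI$ are $H^*(\cB_x^\mu)$. By \S\ref{sec:hecke}, $\Res^+\cS$ has no odd cohomology sheaves. The same holds for each of its direct summands $P[-i]$, which proves the assertion on parity.

The stalk of $\Res^+\cS$ at $x$ is $R\Gamma_c(x+\g^+,\cS)$. The action $*$ on $x+\g^+$ commutes with $Z_L(x)$ and with $W$, and its only fixed point is $x$. By the Gysin sequence for the quotient by $\mathbb G_m$, the complement of $x$ contributes zero in the Grothendieck group of $W\times A(x)$. So this stalk has the same class as $H^*(\cB_x)$. Both live in even degrees, so they are isomorphic as ungraded modules. Thus the modules $\bigoplus_nE_P^n$ satisfy \eqref{eq:KL}, and (I) follows.

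Suppose that $G$ is split. Then $L$ is split and \eqref{eq:BB} holds over $\bff$. By purity, $\sigma_P$ has the same eigenvalues as Frobenius on
\[
I_P=\bigoplus_i\Hom(P,\pH^i\cI)(i/2).
\]
The algebra $\mathrm{Ext}^*(\cI,\cI)$ is the Borel--Moore homology of $\widetilde V\times_V\widetilde V$ \cite[\S8.6]{CG}. This variety is a union of vector bundles over the $L$-orbits in $\cB^\mu\times\cB^\mu$, so it is paved by affine spaces over $\bff$. Hence Frobenius acts on $\mathrm{Ext}^k(\cI,\cI)$ by $q^{k/2}$, and its action on $I_P$ commutes with this algebra. By the decomposition theorem the algebra maps onto $\mathrm{End}(I_P)$. So Frobenius acts on $I_P$ by a scalar.
\end{proof}

Let $\bff_{q^m}$ be the splitting field of $G$. By Lemma \ref{lem:EP}(II), for $P\in\Pi_\phi^F$ we may choose the Weil structure so that $\sigma_P^m$ is unipotent. If $G$ is split, then $\sigma_P$ is unipotent and commutes with $W$, so it does not affect the trace of $w$. Define
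\begin{equation}\label{eq:cP}
c_P=(-1)^{D-n}\gamma\,\tr(F,\Ev(P))=(-1)^{D-n}\gamma\,(-q^{1/2})^{n_0}\sum_{x\in S^F}t_P(x)\,\overline{\psi_0}\langle e,x\rangle,
\end{equation}
where $n$ is any integer with $E_P^n\ne0$.

\emph{Parts (I) and (II).} Since $K_n$ is geometrically semisimple, Proposition \ref{prop:ev} gives
\begin{equation}\label{eq:packet}
\Ev(K_n)=\bigoplus_{P\in\Pi_\phi}\Ev(P)\otimes E_P^n ,
\end{equation}
and all the spaces $\Ev(P)$ in this sum are nonzero. The left side vanishes for $n<0$ by Theorem \ref{thm:unip}(III). It vanishes for $n>D$ by Theorem \ref{thm:unip}(I), \eqref{eq:Qbound} and \eqref{eq:growth}. So the grading of $E_P$ lies in the stated range.

Let $K^w$ be $K$ with Frobenius composed with $w$. Then $\xi_{K^w}=(-1)^rk_w$. Only $F$-stable $P$ contribute to the trace on \eqref{eq:packet}, so $R_w(t)=(-1)^r\gamma R_{K^w}(t)$. Parts (I) and (II) now follow from Theorem \ref{thm:unip} and Theorem \ref{thm:green}.

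\emph{Part (III).} The first assertion is Proposition \ref{prop:ev}. Assume that $m_\phi(P)=1$, and let $\alpha$ be the eigenvalue of Frobenius on $\Ev(P)$. To prove that $\alpha$ is a root of unity we may enlarge $\bff$. So assume that $G$ is split and $q$ is a square. By \S\ref{sec:hecke} we may also assume that every $L$-orbit in $V$ has a rational point $x$ such that $F$ acts trivially on $A(x)$, and by $q^j$ on $H^{2j}(\cB_x^\mu)$. As Frobenius acts trivially on $I_P$, its only eigenvalue on $\mathcal H^j(P)_x$ is $q^{j/2}$.

The group $A(x)$ acts on these stalks through its analogue for the adjoint group of $G$. Let $h_x\in\Lie L$ be a neutral element for $x$. That analogue is the component group of the centralizer of $x$ in the Levi subgroup which centralizes $h'-h-h_x$. This Levi subgroup has connected centre, so the component group is a product of symmetric groups, and its characters are integer valued.

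It follows that $t_P$ takes values in $\mathbb Z[1/p]$. By \eqref{eq:evtrace}, $\alpha\in\mathbb Z[\zeta_p,1/p]$, where $\zeta_p$ is a primitive $p$-th root of unity. We have $\alpha\overline\alpha=1$, and $\mathbb Q(\zeta_p)$ has only one prime above $p$. So $\alpha$ is an algebraic integer all of whose conjugates have absolute value $1$, that is, a root of unity. \qed

\begin{Rem}\label{rem:GL}
Let $G=\GL_m$ and $\phi=\bigoplus_i\mathrm{Sym}^{a_i-1}\boxtimes\mathrm{Sym}^{b_i-1}$, with $e$ acting on the first factors. By Cunningham and Ray \cite{CR} the packet has one member, a product of Speh representations. Its module $E_P$ is induced from the product of the Specht modules of the rectangles with $a_i$ rows and $b_i$ columns \cite{BM}.

Suppose that $a_i,b_i\ge2$ for some $i$. By the Littlewood--Richardson rule no hook occurs in $E_P$. So an $m$-cycle $w$ has trace zero on every $E_P^n$, and $Q_w(e,e')=0$. In Theorem \ref{thm:GH} all $a_i$ equal $k\ge2$, and the condition says that $e'\neq0$. With Theorem \ref{thm:jordan}, this recovers for large $p$ the vanishing at non-semisimple elements proved in \cite{Pr,GH}.
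\end{Rem}

\begin{Rem}
Let $G=\mathrm{Sp}_4$, and let $e,e'$ be root vectors for orthogonal long roots. Then $\pi_e$ is a Fourier--Jacobi module, $V$ is the space of binary quadratic forms, $S$ is a line and $D=1$. The set $\Pi_\phi$ has two members, each of multiplicity one. They are attached to the constant sheaf on the forms of rank one and to the quadratic character of the discriminant. By \eqref{eq:KL} the modules $E_P$ are the two linear characters $\epsilon_1,\epsilon_2$ of $W$ other than the trivial and the sign character. Theorem \ref{thm:main} reads
\[
Q_w(e,e')=c_1\epsilon_1(w)+c_2\epsilon_2(w)\,q^{1/2},
\]
where $c_1,c_2$ are roots of unity.
\end{Rem}

\end{document}
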